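\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title{The $\ell^p$-distortion of finite lamplighter, Baumslag--Solitar\\ and SOL groups from one carrying rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tessera determined the order of the $\ell^p$-distortion, $2\le p<\infty$, of finite lamplighter, Baumslag--Solitar and SOL groups. We give one short, self-contained proof of the upper and lower bounds for all three families. Each group is a semidirect product of a finite abelian group $N$ by a cyclic group, and in each of them $m$ copies of a generator can be traded for fewer than $m$ neighbouring conjugates. This rule alone forces the distortion to be of order $(\log\log\#N)^{1/p}$, with constants independent of $p$.
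\end{abstract}

\section{Statement and background}

The distortion $c_p(X)$ of a metric space $(X,d)$ is the infimum of the numbers $D$ for which some $F:X\to\ell^p$ satisfies $d(x,y)\le\|F(x)-F(y)\|_p\le D\,d(x,y)$ for all $x,y$.

Throughout, $G=N\rtimes\langle t\rangle$, where $N\ne0$ is a finite abelian group and $t$ has finite or infinite order. Inside $N$ we use additive notation, and we put $Tv=tvt^{-1}$. Let $A=-A\subseteq N$ be such that $A\cup\{t^{\pm1}\}$ generates $G$. Write $|g|$ for the word length, $d(g,h)=|g^{-1}h|$ for the word metric, and $B(r)=\{g:|g|\le r\}$.

\begin{theorem}\label{main}
Suppose that, for some integer $m\ge2$, the following \emph{carrying rule} holds:
\begin{center}
for each $a\in A$, the element $ma$ is a sum of fewer than $m$ terms from $T^{-1}A\cup A\cup TA$.
\end{center}
Then for all $2\le p<\infty$,
\[
c_p(G)\asymp\bigl(\log(2+\log\#N)\bigr)^{1/p}.
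\]
\end{theorem}

Here and below, the constants implicit in $\asymp$ and $\lesssim$ depend only on $m$ and $\#A$.

\begin{corollary}[Tessera {\cite[Theorems 1--3]{T}}]\label{cor}
Let $2\le p<\infty$ and $m\ge2$. Let $M\in\mathrm{SL}_2(\Z)$ have no eigenvalue of modulus $1$, and let $o(M,n)$ be its order modulo $n$. With the standard generators, and with constants depending only on $m$, respectively $M$,
\begin{align*}
c_p(C_m\wr C_n)&\asymp(\log n)^{1/p} &&(n\ge2),\\
c_p(C_{m^n-1}\rtimes_m C_n)&\asymp(\log n)^{1/p} &&(n\ge2),\\
c_p(C_n^2\rtimes_M C_{o(M,n)})\asymp c_p(C_n^2\rtimes_M\Z)&\asymp(\log\log n)^{1/p} &&(n\ge3).
\end{align*}
\end{corollary}

\begin{proof}
In the three cases $\#N$ equals $m^n$, $m^n-1$ and $n^2$, and $\#A\le4$. The carrying rules are
\[
ma=0,\qquad ma=Ta,\qquad |\operatorname{tr}M|\,a=T(\pm a)+T^{-1}(\pm a).
\]
The first is an empty sum. The last is the Cayley--Hamilton identity, and $|\operatorname{tr}M|\ge3$.
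\end{proof}

In \cite{T} the second group is printed with $C_{m^n}$, on which multiplication by $m$ is not invertible. It is described there as a quotient of $\Z[1/m]\rtimes\Z$, so we read $C_{m^n-1}$. Theorem~\ref{main} covers every modulus $q\ge2$ prime to $m$.

\paragraph{Previous proofs.}
The only proof of the whole corollary that I know is Tessera's \cite{T}. Its upper bounds use the isoperimetric profiles of the three infinite groups, computed in \cite{T1}, a theorem transferring profiles to quotients, and a diameter estimate for each family. Its lower bounds use the Cornulier--Tessera theorem on trees in solvable groups \cite{CT}, a girth estimate for each family, and Bourgain's theorem on the distortion of trees \cite{B}. The metric estimates for SOL come from the exponential radical of a Lie group.

For lamplighters there are other routes. Lee, Naor and Peres \cite{LNP} proved the lower bound by Markov convexity. Austin, Naor and Valette \cite{ANV} proved the upper bound for $m=p=2$ by representation theory. One can also embed these groups into products of trees \cite{OR} (see \cite{GRR} for a recent shorter approach) and then use Bourgain's embedding of trees. The shortest proof that I know of Bourgain's lower bound is Kloeckner's \cite{K}. Cornulier and Tessera \cite{CT2} have a non-embedding argument for infinite lamplighters that does not use Bourgain's theorem, but it is only qualitative.

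\paragraph{What is new.}
The contribution is the proof, together with the more general Theorem~\ref{main} that it yields. It uses none of the results above and never distinguishes the three families.
\begin{itemize}
\item All metric estimates come from one device, an expansion of least weight (\S\ref{carry}).
\item The sets needed for the embedding are found in $G$ itself by the pigeonhole principle (\S\ref{upper}).
\item The lower bound needs no tree and no random walk. It follows a single sequence of group elements, in which $g$ is succeeded by $gg$ or $gag$ (\S\ref{lower}).
\end{itemize}
Several ideas are borrowed, and are proved here in the form needed. Passing from F\o lner pairs to an embedding by summing over dyadic scales is Tessera's method \cite{T1,T}. Averaging an embedding over the group goes back to Aharoni--Maurey--Mityagin and Gromov; see \cite[\S3]{ANV}. Applying uniform convexity to a four-point fork, and iterating, follows Matou\v sek \cite{M} and Kloeckner \cite{K}. The carrying rule is a dominant-coefficient (``lopsided'') condition of a kind familiar in algebraic dynamics and numeration.

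\section{Lightest expansions}\label{carry}

A \emph{coin} is a pair $(j,a)\in\Z\times A$. It has \emph{position} $j$, \emph{value} $T^ja$, and \emph{weight} $\theta^{|j|}$, where $\theta=1+1/m$. Note that $\theta\le3/2$ and $\theta^m\ge2$. An \emph{expansion} of $v\in N$ is a finite multiset of coins whose values sum to $v$.

Take a word of length at most $r$ and move its letters $t^{\pm1}$ to the right. It becomes
\begin{equation}\label{collect}
vt^j,\quad\text{where $|j|\le r$ and $v$ has an expansion by at most $r$ coins with positions in $[-r,r]$.}
\end{equation}
In particular every $v\in N$ has an expansion. Only finitely many multisets of coins have total weight below a given bound, so $v$ has a \emph{lightest} expansion. Call its total weight $w(v)$. Joining expansions and shifting them gives
\[
w(u+v)\le w(u)+w(v),\qquad w(Tv)\le\theta\,w(v).
\]

The key observation is that \emph{a lightest expansion contains each coin fewer than $m$ times}. Indeed, applying $T^j$ to the carrying rule trades $m$ copies of $(j,a)$ for coins of total weight at most $(m-1)\theta^{|j|+1}<m\theta^{|j|}$.

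Suppose that a lightest expansion of $v$ has its positions in $[-h,h]$. Then
$v=t^{-h}u_{-h}\,t\,u_{-h+1}\,t\cdots t\,u_h\,t^{-h}$,
where $u_j$ is the product of the letters $a$ of the coins at position $j$. Hence
\begin{equation}\label{sweep}
|v|\le m\,\#A\,(2h+1)+4h\lesssim h+1 .
\end{equation}

Put $\Omega_r=\{v\in N:w(v)\le3^r\}$ and $I_r=\{t^j:|j|\le r\}$.

\begin{lemma}\label{omega}
There is a positive integer $C\lesssim1$ such that, for all integers $r\ge1$,
\[
\Omega_r+\Omega_r\subseteq\Omega_{r+1},\qquad B(r)\subseteq\Omega_rI_r,\qquad \Omega_r\subseteq B(Cr).
\]
\end{lemma}

\begin{proof}
The first inclusion is subadditivity of $w$. The second follows from \eqref{collect}, since $r\theta^r\le3^r$. For the third, a coin of weight at most $3^r\le\theta^{2mr}$ has position in $[-2mr,2mr]$, so \eqref{sweep} applies with $h=2mr$.
\end{proof}

Let $R=\max_{v\in N}|v|$.

\begin{lemma}\label{long}
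After replacing $t$ by $t^{-1}$ if necessary, there are $a\in A$ and an integer $J\ge0$ with
\[
R\lesssim J+1\asymp\log\#N\qquad\text{and}\qquad |T^ja|\ge\frac{j}{2m}\quad(0\le j\le J).
\]
\end{lemma}

\begin{proof}
Among the finitely many coins that occur in lightest expansions of elements of $N$, choose $(J,a)$ with $|J|$ largest. We may assume $J\ge0$. All lightest expansions have their positions in $[-J,J]$. So $R\lesssim J+1$ by \eqref{sweep}, and $\#N\le m^{(2J+1)\#A}$ by the key observation.

We have $w(T^Ja)=\theta^J$, since otherwise the coin $(J,a)$ could be replaced by something lighter. For $0\le j\le J$ we also have $w(T^Ja)\le\theta^{J-j}w(T^ja)$. Therefore
\begin{equation}\label{tight}
w(T^ja)\ge\theta^j\qquad(0\le j\le J).
\end{equation}
By \eqref{collect}, $w(v)\le3^{|v|}\le\theta^{2m|v|}$ for every $v\in N$. So \eqref{tight} gives $|T^ja|\ge j/(2m)$.

Finally, the elements $T^{im}a$ with $0\le i\le J/m$ have distinct subset sums. Otherwise one of them, say $T^{km}a$, would be a signed sum of distinct earlier ones. Then $w(T^{km}a)\le\sum_{i<k}\theta^{im}<\theta^{km}$, contrary to \eqref{tight}. Hence $\#N\ge2^{(J+1)/m}$.
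\end{proof}

It remains to prove that $c_p(G)\asymp(\log(J+2))^{1/p}$.

\section{The upper bound}\label{upper}

\paragraph{One scale.}
Fix an integer $r\ge1$ and let $Q=(\#A+3)^{2C}$. By Lemma~\ref{omega}, $\#\Omega_{4r}\le\#B(4Cr)\le Q^{2r}$. So at least one of the $2r$ ratios $\#\Omega_{k+1}/\#\Omega_k$ with $2r\le k<4r$ is at most $Q$. For such a $k$, put $V=\Omega_kI_r$. By Lemma~\ref{omega} again, $V\subseteq B((4C+1)r)$ and
\[
VB(r)\subseteq\Omega_kB(2r)\subseteq(\Omega_k+\Omega_{2r})I_{2r}\subseteq\Omega_{k+1}I_{2r}.
\]
Since $\#V=\#\Omega_k\,\#I_r$ and $\#I_{2r}\le2\,\#I_r$, this gives $\#(VB(r))\le2Q\,\#V$. Define $F_r:G\to\ell^p(G)$ by
\[
F_r(g)(x)=(\#V)^{-1/p}\max\{0,\ r-d(x^{-1}g,V)\}.
\]
Each $F_r(g)$ has at most $2Q\,\#V$ nonzero coordinates, and each coordinate is $(\#V)^{-1/p}$-Lipschitz in $g$. Thus
\begin{equation}\label{lip}
\|F_r(g)-F_r(h)\|_p^p\le4Q\,d(g,h)^p .
\end{equation}
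Put $K=8C+3$, so that $V$ has diameter at most $(K-1)r$. If $d(g,h)\ge Kr$, then each of the $\#V$ elements $x$ with $x^{-1}g\in V$ satisfies $d(x^{-1}h,V)\ge r$. Thus
\begin{equation}\label{sep}
\|F_r(g)-F_r(h)\|_p\ge r\qquad\text{whenever }d(g,h)\ge Kr.
\end{equation}

\paragraph{All scales.}
Large distances are seen in the cyclic quotient. Let $s(g,h)$ be the least $|j|$ with $g^{-1}h\in Nt^j$, so that $s\le d\le s+R$. For $v\in N$ put
\[
P(vt^j)=L\bigl(\cos(2\pi j/L),\,\sin(2\pi j/L)\bigr)
\]
if $t$ has finite order $L$, and $P(vt^j)=(j,0)$ otherwise. In both cases $s(g,h)\le\|P(g)-P(h)\|_p\le7s(g,h)$. Let $\delta_g\in\ell^p(G)$ be the unit vector at $g$, and form the $\ell^p$-direct sum
\[
F(g)=\delta_g\oplus P(g)\oplus\bigoplus_{1\le 2^i\le R}F_{2^i}(g).
\]
By \eqref{lip}, the Lipschitz constant of $F$ is at most $9+\bigl(4Q(1+\log_2R)\bigr)^{1/p}$. On the other hand, if $d=d(g,h)>0$ then $\|F(g)-F(h)\|_p\ge d/(2K)$:
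\begin{itemize}
\item if $d<K$, use $\|\delta_g-\delta_h\|_p\ge1$;
\item if $K\le d\le2R$, use \eqref{sep} with the largest power of two $r\le d/K$;
\item if $d>2R$, use $P$ and $s(g,h)\ge d-R>d/2$.
\end{itemize}
Hence $c_p(G)\lesssim(1+\log_2R)^{1/p}\lesssim(\log(J+2))^{1/p}$.

\section{The lower bound}\label{lower}

Now let $F:G\to\ell^p$ be any map with $d(x,y)\le\|F(x)-F(y)\|_p\le D\,d(x,y)$ for all $x,y$.

\paragraph{Averaging.}
Let $\E$ be the average over $x\in G$, which is invariant under $x\mapsto xg$. (If $t$ has infinite order, use the limit, along a fixed nonprincipal ultrafilter, of the averages over $NI_n$. It is invariant on bounded functions, because $NI_ng$ and $NI_n$ differ in a proportion of their elements tending to $0$.) For bounded $u:G\to\ell^p$ define the seminorm $\|u\|=(\E\|u(x)\|_p^p)^{1/p}$. It satisfies Clarkson's inequality
\begin{equation}\label{clarkson}
\Bigl\|\frac{u+z}2\Bigr\|^p+\Bigl\|\frac{u-z}2\Bigr\|^p\le\frac{\|u\|^p+\|z\|^p}2,
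\end{equation}
because for real $\alpha,\beta$ and $p\ge2$ we have
$|\frac{\alpha+\beta}2|^p+|\frac{\alpha-\beta}2|^p\le(\frac{\alpha^2+\beta^2}2)^{p/2}\le\frac{|\alpha|^p+|\beta|^p}2$.

Let $\Phi_g(x)=F(xg)-F(x)$ and $\rho(g)=\|\Phi_g\|$. Then $|g|\le\rho(g)\le D|g|$. Invariance of $\E$ gives $\|\Phi_h-\Phi_g\|=\rho(g^{-1}h)$. In particular $\rho(g^{-1})=\rho(g)$ and $\rho(gh)\le\rho(g)+\rho(h)$.

\paragraph{One doubling step.}
Take $a$ and $J$ from Lemma~\ref{long}. Let $g\in Nt^{-r}$ with $1\le r\le J$. The three vectors $u=-\Phi_{g^{-1}}$, $\Phi_g$ and $\Phi_{ag}$ have norm at most $\rho(g)+D$. Since $N$ is abelian, $g^{-1}ag=T^ra$, and so
\[
\|\Phi_{ag}-\Phi_g\|=\rho(T^ra)\ge\frac r{2m}.
\]
Hence some $z\in\{\Phi_g,\Phi_{ag}\}$ has $\|u-z\|\ge r/(4m)$. Moreover $\|u+z\|=\rho(g')$, where $g'=gg$ or $g'=gag$ respectively. In either case $g'\in Nt^{-2r}$. By \eqref{clarkson},
\[
\Bigl(\frac r{8m}\Bigr)^p\le\bigl(\rho(g)+D\bigr)^p-\Bigl(\frac{\rho(g')}2\Bigr)^p
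\le\bigl(\rho(g)+2D\bigr)^p-\Bigl(\frac{\rho(g')+2D}2\Bigr)^p .
\]
The second inequality holds because, for $\beta\ge\alpha\ge0$, adding $D$ to both $\alpha$ and $\beta$ does not decrease $\beta^p-\alpha^p$.

\paragraph{Telescoping.}
Start from $g_0=t^{-1}$ and put $g_{k+1}=g_k'$ as long as $2^k\le J$. Then $g_k\in Nt^{-2^k}$, and the positive numbers $y_k=(\rho(g_k)+2D)/2^k$ satisfy
\[
y_0\le3D,\qquad y_k^p-y_{k+1}^p\ge(8m)^{-p}.
\]
There are $\lceil\log_2(J+1)\rceil$ steps. Summing over them gives
\[
D\ge\frac1{24m}\bigl(\log_2(J+1)\bigr)^{1/p}.
\]
Since also $D\ge1$, we get $c_p(G)\gtrsim(\log(J+2))^{1/p}$. Together with \S\ref{upper} and $J+1\asymp\log\#N$, this proves Theorem~\ref{main}.\qed

\begin{thebibliography}{99}\small

\bibitem{ANV} T. Austin, A. Naor and A. Valette, \emph{The Euclidean distortion of the lamplighter group}, Discrete Comput. Geom. 44 (2010); arXiv:0705.4662.

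\bibitem{B} J. Bourgain, \emph{The metrical interpretation of superreflexivity in Banach spaces}, Israel J. Math. 56 (1986), 222--230.

\bibitem{CT} Y. de Cornulier and R. Tessera, \emph{Quasi-isometrically embedded free sub-semigroups}, Geom. Topol. 12 (2008), 461--473.

\bibitem{CT2} Y. Cornulier and R. Tessera, \emph{On the vanishing of reduced 1-cohomology for Banach representations}, arXiv:1711.05566.

\bibitem{GRR} C. Gartland, B. Randrianantoanina and N. L. Randrianarivony, \emph{Nonlinear type and metric embeddings of lamplighter spaces}, arXiv:2603.29011.

\bibitem{K} B. R. Kloeckner, \emph{Yet another short proof of Bourgain's distorsion estimate}, arXiv:1302.1738.

\bibitem{LNP} J. R. Lee, A. Naor and Y. Peres, \emph{Trees and Markov convexity}, Geom. Funct. Anal. 18 (2009); arXiv:0706.0545.

\bibitem{M} J. Matou\v sek, \emph{On embedding trees into uniformly convex Banach spaces}, Israel J. Math. 114 (1999), 221--237.

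\bibitem{OR} M. I. Ostrovskii and B. Randrianantoanina, \emph{A characterization of superreflexivity through embeddings of lamplighter groups}, arXiv:1807.06692.

\bibitem{T1} R. Tessera, \emph{Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces}, Comment. Math. Helv. 86 (2011); arXiv:math/0603138.

\bibitem{T} R. Tessera, \emph{On the $L^p$-distortion of finite quotients of amenable groups}, Positivity 16 (2012), 633--640; arXiv:0706.3971.

\end{thebibliography}
\end{document}
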